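\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\scp}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}

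\begin{document}

\title{Short proofs of the character formulas for zero weight spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reeder expressed the character of a Weyl group on a zero weight space in terms of weighted partition functions. He also showed that at an elliptic regular element this character is either zero or a monomial in the coroots. We give short proofs of both formulas. The general one follows by applying a single linear functional to Weyl's character formula. The monomial one has rested on a case-by-case study of Kac diagrams. We replace that study by a minimum principle for automorphisms of semisimple Lie algebras, which uses no classification.
\end{abstract}

\section{Introduction and statement of results}

Fix a compact connected Lie group $G$, a maximal torus $T$, and the Weyl group $W=N_G(T)/T$. The $T$-fixed vectors in an irreducible representation $V$ of $G$ form a representation $V^T$ of $W$. To know all of these is to know $L^2(G/T)$ as a module for $G\times W$.

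Kostant computed the character of $V^T$ at the identity \cite{K:mult} and on the Coxeter class \cite{K:eta}. Reeder \cite{R:weyl} extended both results. His main theorem (Theorem \ref{general} below) gives the character on every class. His other formula (Theorem \ref{ellreg}) puts the answer in closed form on the elliptic regular classes, and has much the longer proof. We prove both here, without assuming any result of \cite{R:weyl} or of its companion \cite{R:thomae}.

\subsection{Notation}

As in \cite{R:weyl}, take $G$ simple and simply connected. Write $\ft\subset\fg$ for the complexified Lie algebras of $T\subset G$, and $Q\subset P$ for the root and weight lattices. The weight $\lam$ gives the character $e_\lam(\exp x)=e^{\la\lam,x\ra}$ of $T$. Let $R\supset R^+$ be the roots and the positive roots, $\check R\supset\check R^+$ the corresponding coroots, and $\rho,\check\rho$ the half-sums of $R^+,\check R^+$. Elements of $W$ are viewed as cosets of $T$, and $\vep$ is the sign character.

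Throughout, $\mu$ is a dominant regular weight and $V_\mu$ is the irreducible representation of highest weight $\mu-\rho$. Its character $\chi_\mu$ satisfies Weyl's formula
\begin{equation}\label{weyl}
\sum_{v\in W}\vep(v)e_{v\mu}=\chi_\mu\cdot e_\rho\prod_{\al\in R^+}(1-e_{-\al}).
\end{equation}
The case $\mu=\rho$ is the denominator formula, which holds for every reduced root system.

\subsection{Elliptic regular traces}

An element $w\in W$ is {\it elliptic} if $\ft^w=0$, and {\it regular} if $\la w\ra$ permutes $R$ freely. For $m\geq1$ put
\[\check R_m^+=\{\check\al\in\check R^+:\ \la\rho,\check\al\ra\in m\bz\}.\]

\begin{thm}[{Reeder \cite[Thm.~3.4]{R:weyl}}]\label{ellreg}
Let $w$ be elliptic and regular, of order $m$. If the $W$-orbit of $\mu$ misses $\rho+mQ$, then $\tr(w,V_\mu^T)=0$. If $v\in W$ and $v\mu\in\rho+mQ$, then
\[
\tr(w,V_\mu^T)=\vep(v)\prod_{\check\al\in\check R_m^+}\frac{\la v\mu,\check\al\ra}{\la\rho,\check\al\ra}.
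\]
\end{thm}

The difficulty lies in the vanishing. One has to show that, in the dual group, the elements of adjoint order dividing $m$ whose centralizers have dimension $|R|/m$ form a single conjugacy class. We do this by letting $1/m$ vary continuously. The dimension of the centralizer is replaced by a continuous weighted count of eigenvalues, and we study the points where the resulting function is smallest.

\subsection{The general character formula}\label{intro:general}

For arbitrary $w\in W$, let $S$ be the identity component of the group of $w$-fixed points in $T$. The centralizer $C_G(S)$ is connected and contains both $T$ and the coset $w$. So we may choose $t\in T$ that is conjugate in $C_G(S)$ to an element of $w$. Sort the positive roots into three sets:
\[
\begin{split}
R_0^+&=\{\al\in R^+:\ e_\al|_S=1,\ e_\al(t)=1\},\\
R_1^+&=\{\al\in R^+:\ e_\al|_S=1,\ e_\al(t)\neq1\},\\
R_2^+&=\{\al\in R^+:\ e_\al|_S\neq1\}.
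\end{split}
\]
The first is a positive system in a root subsystem $R_0$, with half-sum $\rho_0$ and Weyl group $W_0$. The cosets $W_0\backslash W$ are represented by $W^0=\{v\in W:\ v^{-1}R_0^+\subset R^+\}$. Put
\[
H(\lam)=\prod_{\al\in R_0^+}\frac{\la\lam,\check\al\ra}{\la\rho_0,\check\al\ra},\qquad
\Delta=e_\rho\prod_{\al\in R_1^+}(1-e_{-\al}),\qquad
\scp_w(\lam)=\sum_{(k_\be)}\ \prod_{\be\in R_2^+}e_{-\be}(t)^{k_\be}.
\]
The last sum is over the families of integers $k_\be\geq0$, indexed by $R_2^+$, for which $\lam-\sum k_\be\be$ is trivial on $S$.

The definition of $\scp_w$ presupposes that these sums are finite. By Gordan's theorem of the alternative, this means that
\begin{equation}\label{cone}
\text{some $x\in i\Lie(S)$ has $\la\be,x\ra>0$ for all $\be\in R_2^+$.}
\end{equation}
We adopt this convention, which is tacit in \cite{R:weyl}. It excludes no conjugacy class of $W$: choose $x\in i\Lie(S)$ on which no root of $R_2^+$ vanishes, and conjugate the pair $(w,x)$ to make $x$ dominant. The remark ending section \ref{sec:general} treats the other representatives of the class.

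\begin{thm}[{Reeder \cite[Thms.~1.4 and 4.5]{R:weyl}}]\label{general}
For every dominant regular weight $\mu$,
\[
\tr(w,V_\mu^T)=\frac1{\Delta(t)}\sum_{v\in W^0}\vep(v)\,e_{v\mu}(t)\,\scp_w(v\mu-\rho)\,H(v\mu).
\]
\end{thm}

To prove this we read each factor $1-e_{-\al}$ of \eqref{weyl} as a difference operator acting on the summand. The factors from $R_0^+$ reduce $H$ to a constant, those from $R_1^+$ produce $\Delta(t)$, and those from $R_2^+$ reduce $\scp_w$ to a delta function.

\subsection{Earlier work}

Reeder proves Theorem \ref{general} by passing to a cover of $T$, taking a limit in Weyl's quotient, applying the dimension formula for a centralizer, and extracting a constant term in a ring of formal characters. For $S=1$, a recent version of the limit argument is in \cite[\S4]{Ka}. Lemma \ref{difference} below replaces all four steps. We keep Reeder's reduction from $w$ to $t$, which is reproved as Lemma \ref{reduce}. The difference equation for a partition function underlies the classical multiplicity formula \cite{K:mult,Ca}. Our use of $H$ is a discrete form of Harish-Chandra's device of differentiating along all positive coroots \cite{HC}.

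Reeder's proof of Theorem \ref{ellreg} combines harmonic polynomials with the main theorem of \cite{R:thomae}, which is established there by computing with Kac diagrams, one type at a time. The dual group was brought into this subject by Prasad \cite{Pr}. Nadimpalli, Pattanayak and Prasad \cite{NPP} use the classical product formula \eqref{sines} to evaluate characters at principal elements, and so reduce nonvanishing to an equality of centralizer dimensions. We follow them in this step. They then determine case by case when the class with smallest centralizer is unique.

The contribution here is Proposition \ref{minimum} and the deformation behind it, Lemma \ref{nilpotent}. I have not seen these, or another uniform proof of the theorem of \cite{R:thomae}, in the literature. Several ingredients are borrowed. The weight function is the triangle familiar from Fej\'er's kernel. Lemma \ref{semisimple} adapts an observation of Panyushev \cite[\S2]{Pa}. The open orbit in Lemma \ref{nilpotent} comes from Vinberg's theory \cite{Vi}. The use of Kostant's slice to recognize principal automorphisms is also known; compare \cite{Pa} and \cite[Prop.~8]{RLYG}.

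Besides \eqref{weyl} and basic structure theory, we quote three classical facts. They are needed only for Theorem \ref{ellreg}, and none depends on the classification.
\begin{itemize}
\item[(A)] A Lie group with finitely many components has a compact subgroup containing a conjugate of every compact subgroup \cite[Ch.~XV]{Ho}.
\item[(B)] A complex semisimple Lie algebra has finitely many nilpotent adjoint orbits \cite{K:tds}.
\item[(C)] If $(X_+,2\check\rho,X_-)$ is a principal $\mathfrak{sl}_2$-triple in $\fg$, then the slice $X_++\ker\ad X_-$ meets each regular adjoint orbit in exactly one point \cite{K:poly}.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:aut} concerns only automorphisms of Lie algebras. Theorem \ref{ellreg} is deduced from it in section \ref{sec:ell}. Section \ref{sec:general} proves Theorem \ref{general} and can be read on its own.

\section{Automorphisms and their eigenvalues}\label{sec:aut}

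Here $\fg$ may be any complex semisimple Lie algebra. We write $|R|=\dim\fg-\rank\fg$ for its number of roots, and $a_+=\max(a,0)$.

\subsection{A weighted count of eigenvalues}

Call an operator $\theta$ on a finite-dimensional complex vector space $M$ {\it bounded} if it is diagonalizable with eigenvalues of modulus one. For $s\in\br$, let $M_s=M_{s+1}$ be its eigenspace for $e^{2\pi is}$. For $0\leq r\leq1$ define the finite sum
\[
E_r(M)=\sum_{s\in\br}(r-|s|)_+\dim M_s.
\]
It is additive in $M$, and $E_r(M)\geq r\dim M^\theta$. It is also continuous in $(\theta,r)$, because each eigenvalue $e^{2\pi is}$ contributes $\sum_{k\in\bz}(r-|s+k|)_+$.

\begin{lemma}\label{count}
\begin{itemize}
\item[\rm(a)] If $\theta^m=1$, then $E_{1/m}(M)=\frac1m\dim M^\theta$.
\item[\rm(b)] If $r>0$ and $\dim M_{s+r}=\dim M_s$ for all $s$, then $E_r(M)=r^2\dim M$.
\end{itemize}
\end{lemma}

\begin{proof}
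In (a), only $s=0$ contributes. In (b), let $c=\sum_{0\leq s<r}\dim M_s$. For $0\leq s<r$ the weights at $s$ and $s-r$ add up to $r$, so $E_r(M)=rc$. The function $s\mapsto\dim M_s$ has periods $r$ and $1$. Its sum over $[0,L)$, divided by $L$, therefore tends both to $c/r$ and to $\dim M$ as $L\to\infty$.
\end{proof}

For a bounded automorphism $\theta$ of $\fg$ and $0\leq r\leq1$, set
\[
F(\theta,r)=E_r(\fg)-r^2|R|.
\]
Lemma \ref{count}(a) gives
\begin{equation}\label{torsion}
F(\theta,1/m)=\frac1m\left(\dim\fg^\theta-\frac{|R|}m\right)\qquad\text{if }\theta^m=1.
\end{equation}

\subsection{Semisimple and nilpotent eigenvectors}

A nonzero semisimple element of $\fg_r$ lets us pass to a smaller algebra. If there is none, we can decrease $F$.

\begin{lemma}\label{semisimple}
Let $r>0$ and let $X\in\fg_r$ be semisimple. Let $\fz$ and $\fl$ be the center and the derived algebra of the centralizer of $X$. Then
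\[F(\theta,r)=E_r(\fz)+F(\theta|_\fl,r).\]
\end{lemma}

\begin{proof}
We have a $\theta$-stable decomposition $\fg=\fz\oplus\fl\oplus M$, where $M=[X,\fg]$. The number of roots of $\fl$ is $|R|-\dim M$. Since $\ad X$ maps $M_s$ isomorphically onto $M_{s+r}$, Lemma \ref{count}(b) gives $E_r(M)=r^2\dim M$.
\end{proof}

\begin{lemma}\label{nilpotent}
Suppose that $\fg\neq0$, that $0<r<1$, and that all elements of $\fg_r$ are nilpotent. Then $F$ does not attain its minimum at $(\theta,r)$.
\end{lemma}

\begin{proof}
By (B), a single adjoint orbit contains a nonempty open subset of $\fg_r$. Take $Y$ in this subset. Comparing tangent spaces at $Y$ gives $\fg_r\subset[\fg,Y]$. Taking components for $\theta$, we get
\[\fg_r=[\fg_0,Y].\]
In particular $Y=[h,Y]$ for some $h\in\fg_0$.

For $j\in\br$, let $\fg(j)$ be the sum of the generalized eigenspaces of $\ad h$ whose eigenvalues have real part $j$. This is a $\theta$-stable grading of the Lie algebra $\fg$, with $Y\in\fg(1)$. Put $d(s,j)=\dim\big(\fg_s\cap\fg(j)\big)$. The surjectivity of $\ad Y:\fg_0\to\fg_r$ and the invariance of the Killing form give, respectively,
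\begin{equation}\label{dims}
d(r,j+1)\leq d(0,j),\qquad d(-s,-j)=d(s,j).
\end{equation}

For real $u$, let $\theta_u$ act on $\fg(j)$ as $e^{2\pi iuj}\theta$. This is again a bounded automorphism. For small $|u|$ we have
\[
\varphi(u):=F(\theta_u,r+u)=\sum_{s,j}\big(r+u-|s+uj|\big)_+\,d(s,j)-(r+u)^2|R|.
\]
Near $u=0$, the weight $(r+u-|s+uj|)_+$ is an affine function of $u$ unless $s$ is $0$, $r$ or $-r$. In those cases it equals
\[r+u-|uj|,\qquad \big(u(1-j)\big)_+,\qquad \big(u(1+j)\big)_+,\]
respectively. By \eqref{dims}, the terms with $s=-r$ have the same total as those with $s=r$. Hence for small $u>0$,
\[
\frac{\varphi(u)+\varphi(-u)}2-\varphi(0)
=u\sum_j|j|\,\big(d(r,j+1)-d(0,j)\big)-u^2|R|.
\]
This is negative by \eqref{dims}, so one of $\varphi(\pm u)$ is smaller than $\varphi(0)$.
\end{proof}

\subsection{The minimum principle}

\begin{prop}\label{minimum}
We have $F(\theta,r)\geq0$ for all bounded $\theta\in\Aut(\fg)$ and all $0\leq r\leq1$. If $F(\theta,r)=0$ and $r>0$, then $\fg_r$ contains a regular semisimple element whose centralizer $\fa$ satisfies $\fa^\theta=0$.
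\end{prop}

\begin{proof}
Use induction on $\dim\fg$, the case $\fg=0$ being trivial. A bounded automorphism generates a relatively compact group, so by (A) it is conjugate into a fixed compact subgroup of $\Aut(\fg)$. As $F$ is continuous and invariant under conjugation, it attains a minimum. This minimum is at most $F(\theta,0)=0$. It is therefore enough to take a minimum point $(\theta,r)$ with $r>0$, and to show that $F(\theta,r)=0$ and that $\fg_r$ contains an element of the stated kind.

Lemma \ref{count}(b) gives $F(\theta,1)=\rank\fg>0$, so $r<1$. By Lemma \ref{nilpotent}, some element of $\fg_r$ has a nonzero semisimple part $X$. Uniqueness of the Jordan decomposition shows that $X\in\fg_r$. Lemma \ref{semisimple} now gives
\[0\geq F(\theta,r)=E_r(\fz)+F(\theta|_\fl,r),\qquad \dim\fl<\dim\fg.\]
Both summands are nonnegative, the second by induction. So both vanish, and $F(\theta,r)=0$.

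By induction again, $\fl_r$ contains a regular semisimple element $X'$ of $\fl$. Let $\fa$ be a Cartan subalgebra of $\fg$ containing $X$ and $X'$. No root of $\fa$ vanishes on both of them, so $X+cX'\in\fg_r$ is regular for generic $c\in\bc$. Applying Lemma \ref{semisimple} to this element gives $E_r(\fa)=0$, whence $\fa^\theta=0$.
\end{proof}

In passing we obtain the main theorem of \cite{R:thomae}, outer automorphisms included.

\begin{cor}[Reeder]
If $\theta\in\Aut(\fg)$ has order $m$, then $\dim\fg^\theta\geq|R|/m$. Equality holds exactly when $\theta$ normalizes a Cartan subalgebra $\fa$ such that $\fa^\theta=0$ and $\la\theta\ra$ permutes the roots of $\fa$ freely.
\end{cor}

\begin{proof}
The inequality follows from \eqref{torsion} and Proposition \ref{minimum}. In case of equality we get $\fa$ with $\fa^\theta=0$, and a regular $X\in\fa$ with $\theta X=e^{2\pi i/m}X$. Evaluation at $X$ shows that $\theta^k$ fixes a root only if $m\mid k$. Conversely, each free orbit of root spaces contributes exactly one dimension to $\fg^\theta$.
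\end{proof}

\section{Elliptic regular traces on zero weight spaces}\label{sec:ell}

\subsection{Principal elements}

We return to the group $G$. Let $G_\bc$ be its complexification, and put
\[t_m=\exp(2\pi i\check\rho/m),\qquad \zeta=e^{2\pi i/m}.\]

\begin{prop}\label{principal}
Every $g\in G$ with $F(\Ad g,1/m)=0$ is conjugate to $t_m$ in $G_\bc$.
\end{prop}

\begin{proof}
Proposition \ref{minimum} provides a regular semisimple $X$ with $\Ad(g)X=\zeta X$. The centralizer of $X$ in $G_\bc$ is a maximal torus $A$ normalized by $g$, and $1-\Ad g$ is invertible on $\Lie(A)$. After conjugating the pair $(g,X)$, we may assume that $X$ lies in the slice of (C).

The map $\zeta^{-1}\Ad(t_m)$ fixes $X_+$ and preserves $\ker\ad X_-$, so it preserves the slice. Thus
\[\Ad(t_mg^{-1})X=\zeta^{-1}\Ad(t_m)X\]
is a conjugate of $X$ lying in the slice. By (C) it equals $X$, so $t_mg^{-1}\in A$. The endomorphism $a\mapsto aga^{-1}g^{-1}$ of $A$ has invertible differential and is therefore onto. Hence $t_m=aga^{-1}$ for some $a\in A$.
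\end{proof}

\begin{cor}\label{lift}
Let $w$ be elliptic and regular of order $m$. Then each $n\in w$ is conjugate to $t_m$ in $G_\bc$, and $F(\Ad t_m,1/m)=0$.
\end{cor}

\begin{proof}
Take $\theta=\Ad n$. Lemma \ref{count}(a) gives $E_{1/m}(\ft)=0$. The root spaces are permuted by $\theta$ in cycles of length $m$. On the span of one cycle, $\theta$ has characteristic polynomial of the form $z^m-c$, whose roots are permuted by multiplication by $\zeta$. By Lemma \ref{count}(b), the root spaces contribute $|R|/m^2$ to $E_{1/m}(\fg)$. Thus $F(\Ad n,1/m)=0$, and Proposition \ref{principal} applies.
\end{proof}

\subsection{The monomial formula}

\begin{proof}[Proof of Theorem \ref{ellreg}]
An element $n\in w$ permutes the weight spaces of $V_\mu$, and $w$ fixes no nonzero weight. With Corollary \ref{lift} this gives
\[\tr(w,V_\mu^T)=\chi_\mu(n)=\chi_\mu(t_m).\]
For $\lam\in P$ and $u\in\br$, the denominator formula for $\check R$ reads
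\[
\sum_{\sigma\in W}\vep(\sigma)e^{2\pi iu\la\sigma\lam,\check\rho\ra}
=\prod_{\check\al\in\check R^+}2i\sin\big(\pi u\la\lam,\check\al\ra\big).
\]
Take $\lam=v\mu$, for any $v\in W$, and $\lam=\rho$. From \eqref{weyl} we obtain
\begin{equation}\label{sines}
\chi_\mu(t_m)=\vep(v)\lim_{u\to1/m}\ \prod_{\check\al\in\check R^+}
\frac{\sin(\pi u\la v\mu,\check\al\ra)}{\sin(\pi u\la\rho,\check\al\ra)}.
\end{equation}

Suppose that $v\mu=\rho+m\gamma$ with $\gamma\in Q$. The factor indexed by $\check\al$ tends to
\[
(-1)^{\la\gamma,\check\al\ra}\,\frac{\la v\mu,\check\al\ra}{\la\rho,\check\al\ra}\quad\text{if }\check\al\in\check R_m^+,
\qquad\qquad
(-1)^{\la\gamma,\check\al\ra}\quad\text{otherwise.}
\]
The signs multiply to $(-1)^{2\la\gamma,\check\rho\ra}=1$, which gives the stated value.

It remains to show that $\chi_\mu(t_m)\neq0$ forces $W\mu$ to meet $\rho+mQ$. Let $\wh G$ be the {\it simply connected} compact group with root system $\check R$. Its Weyl group is $W$, and its maximal torus $\wh T$ has cocharacter lattice $Q$. For $\lam\in P$ put $\wh\lam=\exp(2\pi i\lam/m)\in\wh T$. Then $(\Ad\wh\lam)^m=1$, and the fixed subalgebra of $\Ad\wh\lam$ has dimension
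\[\dim T+2\,\#\{\check\al\in\check R^+:\ \la\lam,\check\al\ra\in m\bz\}.\]

If $\chi_\mu(t_m)\neq0$, the numerator and denominator in \eqref{sines}, with $v=1$, vanish to the same order at $u=1/m$. So the dimension above is the same for $\lam=\mu$ as for $\lam=\rho$, and \eqref{torsion} gives
\[F(\Ad\wh\mu,1/m)=F(\Ad\wh\rho,1/m).\]
Now $\wh\rho$ is the element $t_m$ of the group $\wh G$, and $w$ is also elliptic and regular for $\check R$. The right side is therefore zero, by Corollary \ref{lift} for $\wh G$. By Proposition \ref{principal}, $\wh\mu$ and $\wh\rho$ are conjugate in $\wh G_\bc$. Both lie in $\wh T$, so they are conjugate under some $v\in W$. This says that $v\mu-\rho\in mQ$.
\end{proof}

\section{The general formula by finite differences}\label{sec:general}

We use the notation of section \ref{intro:general}. Let $V^\lam$ be the $\lam$-weight space of $V=V_\mu$, and define $\delta:P\to\bc$ by
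\[
\delta(\lam)=\begin{cases}e_\lam(t)&\text{if }e_\lam|_S=1,\\ 0&\text{otherwise.}\end{cases}
\]

\subsection{Traces and weight multiplicities}

\begin{lemma}\label{reduce}
We have $\tr(w,V^T)=\sum_{\lam\in P}\delta(\lam)\dim V^\lam$.
\end{lemma}

\begin{proof}
The right side is $\tr(t,V^S)$. As $C_G(S)$ acts on $V^S$, this equals $\tr(n,V^S)$ for some $n\in w$. The element $n$ permutes the weight spaces in $V^S$, so only the $w$-fixed weights contribute to its trace. A $w$-fixed weight that is trivial on $S$ kills both summands of $\ft=\ft^w\oplus(1-w)\ft$, and hence is zero.
\end{proof}

\subsection{A difference equation}

On functions of $\lam$, define commuting operators
\[(\nabla_\al f)(\lam)=f(\lam)-f(\lam-\al),\qquad \nabla=\prod_{\al\in R^+}\nabla_\al.\]

\begin{lemma}\label{difference}
The function $f(\lam)=e_\lam(t)\,\scp_w(\lam-\rho)\,H(\lam)$ on $P$ satisfies
\[
(\nabla f)(\lam+\rho)=|W_0|\,\Delta(t)\,\delta(\lam),\qquad
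f(\sigma\lam)=\vep(\sigma)f(\lam)\quad\text{for }\sigma\in W_0.
\]
\end{lemma}

\begin{proof}
Write $f(\lam)=e_\rho(t)\,H(\lam)\,p(\lam-\rho)$, where
\begin{equation}\label{p}
p(\lam)=e_\lam(t)\scp_w(\lam)=\sum_{k_\be\geq0}\delta\Big(\lam-\sum_{\be\in R_2^+}k_\be\be\Big).
\end{equation}
For a root $\al$ that is trivial on $S$ we have
\begin{equation}\label{shift}
p(\lam-\al)=e_{-\al}(t)\,p(\lam).
\end{equation}
In particular $p$ is invariant under translation by $\bz R_0$. The second identity follows, since $\sigma\lam-\lam\in\bz R_0$ and $H(\sigma\lam)=\vep(\sigma)H(\lam)$.

For the first identity we apply the factors of $\nabla$ in three groups. Those from $R_0^+$ act on $H$ alone, by the invariance of $p$. As $H$ is a polynomial on $\ft^*$ of degree $|R_0^+|$, they reduce it to a constant. By the denominator formula for $R_0$, this constant is
\[\sum_{\sigma\in W_0}\vep(\sigma)H(\lam+\sigma\rho_0-\rho_0),\]
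and setting $\lam=\rho_0$ shows that it equals $|W_0|$.

Next, each factor from $R_1^+$ multiplies $p$ by $1-e_{-\al}(t)$, by \eqref{shift}. Together with $e_\rho(t)$, these scalars make up $\Delta(t)$.

Finally, for $\be\in R_2^+$ the factor $\nabla_\be$ telescopes the sum over $k_\be$ in \eqref{p} to its term $k_\be=0$. So the factors from $R_2^+$ carry $p$ to $\delta$.
\end{proof}

\subsection{The character formula}

\begin{proof}[Proof of Theorem \ref{general}]
Apply the linear functional $e_\lam\mapsto f(\lam)$ to both sides of \eqref{weyl}. By Lemmas \ref{difference} and \ref{reduce},
\[
\sum_{v\in W}\vep(v)f(v\mu)
=\sum_{\lam\in P}\dim V^\lam\cdot(\nabla f)(\lam+\rho)
=|W_0|\,\Delta(t)\,\tr(w,V_\mu^T).
\]
The summand on the left is constant on each coset $W_0v$, so the left side equals $|W_0|\sum_{v\in W^0}\vep(v)f(v\mu)$. Now divide by $|W_0|\Delta(t)$, which is nonzero by the definition of $R_1^+$.
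\end{proof}

\noindent{\bf Remark.} The formula extends to a representative $w$ that fails \eqref{cone}. Choose $x\in i\Lie(S)$ on which no root of $R_2^+$ vanishes. For each $\be$ with $\la\be,x\ra<0$, replace $\sum_{k_\be\geq0}$ by $-\sum_{k_\be<0}$ in the definition of $\scp_w$. The sums are then finite and telescope as before, so the proof is unchanged.

\end{document}
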